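\documentclass[sigconf,nonacm]{acmart}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{amsmath,amsthm}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}
\newcommand{\Shrink}{\textsf{Shrink}}
\newcommand{\SmallCut}{\textsf{SmallCut}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}

\title{Adaptive Massively Parallel Min Cut from Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We revisit weighted Min Cut in the \emph{Adaptive Massively Parallel Computation} (AMPC) model. Hajiaghayi, Knittel, Olkowski, and Saleh showed in 2022 that a $(2+\epsilon)$-approximation can be found in $O(\log\log n)$ rounds, with $\widetilde O(n^\epsilon)$ memory per machine and near-linear total memory. Their algorithm runs a branching recursion of random contractions and uses a tree decomposition to follow every supervertex that is ever formed.

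We give a short proof of the same theorem that needs neither the branching nor the decomposition. Our algorithm keeps a single graph and computes the connected components of many random subgraphs of it. If a component has a small boundary, it is the answer. Otherwise we contract every edge whose endpoints are connected in all the trials. The analysis rests on one inequality about edge sampling, which we prove in a few lines. Apart from sorting, we use only constant-round AMPC connectivity and spanning forests, and Karger's sampling theorem to remove the weights.
\end{abstract}

\maketitle

\section{Introduction}

In the \emph{Massively Parallel Computation} (MPC) model~\cite{KSV}, many machines with small memories share a large input, and the cost of an algorithm is its number of communication rounds. When a machine holds only $n^\epsilon$ words of an $n$-vertex graph, even connectivity is conjectured to need $\Omega(\log n)$ rounds. The \emph{adaptive} model (AMPC) of Behnezhad et al.~\cite{AMPC} lets machines read a shared memory during a round. With this ability, connectivity takes $O(1)$ rounds~\cite{Conn}.

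Our subject is the Min Cut problem. A \emph{cut} of a graph $G=(V,E,w)$ with nonnegative edge weights is a nonempty proper subset $S\subset V$. Its weight $w(S)$ is the total weight of the edges with exactly one endpoint in $S$, and we seek a cut whose weight is close to the minimum, $\lambda$. Matula~\cite{Matula} gave a sequential $(2+\epsilon)$-approximation. Ghaffari and Nowicki~\cite{GN} reached the same ratio in $O(\log n\log\log n)$ MPC rounds by adapting the recursive contraction algorithm of Karger and Stein~\cite{KS}. Hajiaghayi, Knittel, Olkowski, and Saleh~\cite{HKOS} then implemented each level of that recursion in $O(1)$ AMPC rounds, for a total of $O(\log\log n)$. We know of no other proof of their result. Here we obtain it by a direct reduction to connectivity.

\subsection{Adaptive Massively Parallel Computation (AMPC)}\label{sec:model}

In a round of AMPC, each machine reads from a hash table written in the previous round and writes to a new table. A read may depend on the answers to earlier reads. The local memory of a machine bounds its number of reads and writes per round, and the total memory is the sum of the local memories.

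The input $G$ has $n\ge2$ vertices and $m\le n^2$ edges, and a weight occupies $O(1)$ words. We fix a constant $\epsilon\in(0,1)$. Hidden constants may depend on $\epsilon$, and we do not optimize them. ``With high probability'' (w.h.p.) means with probability $1-O(n^{-C})$ for any desired constant $C$.

Sorting and prefix sums on $\mathrm{poly}(n)$ records take $O(1)$ rounds with $O(n^\epsilon)$ local memory and linear total memory, already in MPC~\cite{GSZ}. We need one further subroutine, which is also used in~\cite{HKOS}.

\begin{lemma}[{Behnezhad et al.~\cite[Theorem 1]{Conn}}]\label{lem:conn}
Let $\eta\in(0,1)$ be a constant. The connected components and a minimum spanning forest of a graph with $N$ vertices and $M$ edges can be computed w.h.p.\ in $O(1)$ AMPC rounds, with $O(N^\eta)$ local memory and $O(M+N\log^2N)$ total memory.
\end{lemma}

We apply this with $\eta=\epsilon/3$ to graphs of size $O(n^3)$, after removing duplicate edges and adding isolated vertices so that $N\ge n$. There will be only polylogarithmically many calls, so w.h.p.\ all succeed. We therefore analyze our algorithms as if the calls never failed.

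\subsection{Our Contributions and Methods}

We give a new proof of the main theorem of~\cite{HKOS}.

\begin{theorem}\label{thm:main}
For every constant $\epsilon\in(0,1)$, a cut of weight at most $(2+\epsilon)\lambda$ in a weighted graph can be found w.h.p.\ in $O(\log\log n)$ AMPC rounds, with $O(n^\epsilon)$ memory per machine and $\widetilde O(n+m)$ total memory.
\end{theorem}

The proof in~\cite{HKOS} has two parts. It takes from~\cite{GN} a recursion tree of contracted graphs and the analysis of its success probability. It then computes the least degree of any supervertex at any moment of a contraction process. This second part uses a heavy-light decomposition, a low depth decomposition built on top of it, a leader for each supervertex, tree path queries, and a sweep over time intervals. We remove both parts.

\emph{A few snapshots suffice.} We contract in layers and inspect degrees only between layers. A snapshot is just the set of components of a random subgraph, so one connectivity call produces all snapshots. We may miss a short-lived supervertex of small degree. This does no harm, because the progress made \emph{during} a layer is bounded below in terms of the number of edges left \emph{after} it (Lemma~\ref{lem:layer}).

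\emph{Trials can be merged.} Instead of recursing on each trial, we keep every edge that survives in some trial and contract the rest. The result contains the minimum cut if any trial does. Its size is at most the sum of the sizes of the trials, and this sum is small. The recursion tree thus becomes a loop, which we analyze by a union bound.

The ingredients have precedents. The plan of either finding a vertex of small degree or shrinking the graph is Matula's~\cite{Matula}. That large degrees help a minimum cut survive random contraction goes back to Karger~\cite{Karger94} and underlies~\cite{GN}. We also take from~\cite{GN} the idea of spending freed memory on more trials. Testing the components of a layered sample is the \emph{random layering} technique of Ghaffari and Kuhn~\cite{GK}, who use it to get an $O(1/\epsilon)$-approximation from about $n^\epsilon$ trials. Lemma~\ref{lem:layer} is the sampling argument of Karger, Klein, and Tarjan~\cite{KKT}, with the number of remaining components kept in the bound. Our merging rule is a form of the edge voting of Ghaffari, Nowicki, and Thorup~\cite{GNT}, and is close to the refinement sampling of Goel, Kapralov, and Khanna~\cite{GKK}. Our contribution is to combine these ideas so that layering reaches the ratio $2+\epsilon$ and merging needs only near-linear memory.

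\section{Minimum Cut in AMPC}\label{sec:loop}

Until Section~\ref{sec:weights}, all graphs are unweighted multigraphs, and the \emph{size} of a cut is its number of edges. We write $n(H)$ and $m(H)$ for the numbers of vertices and edges of $H$. For $F\subseteq E(H)$, the \emph{contraction} $H/F$ has one vertex for each component of $(V(H),F)$. Its edges are the edges of $H$ that join different components, so parallel edges are kept and loops are dropped. Every cut of $H/F$ gives a cut of $H$ with the same edges. Conversely, a cut of $H$ with no edge in $F$ gives a cut of $H/F$ with the same edges.

Put $\delta=\epsilon/20$. Given a number $k\ge1$, call a cut \emph{small} if its size is at most $(2+4\delta)k$. Our task is to find a small cut in a graph that has a cut of size at most $k$. The next lemma, proved in Section~\ref{sec:shrink}, says that the graph can be shrunk by a factor $s$ at the price of a factor $\mathrm{poly}(s)$ in memory.

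\begin{lemma}\label{lem:shrink}
There are a constant $a=a(\delta)\ge3$ and a randomized procedure $\Shrink(H,k,s)$ with the following properties. Given a connected multigraph $H$ with $m(H)\ge1$ and reals $k\ge1$ and $s\ge2$, it returns either a small cut of $H$ or a contraction $H'$ of $H$.
\begin{enumerate}
\item Suppose $H$ has a cut of size at most $k$. Then with probability at least $1-2/s$, the output is either a small cut, or a graph $H'$ that has a cut of size at most $k$ and satisfies $m(H')\le m(H)/s$.
\item The procedure consists of at most two connectivity computations and $O(1)$ further rounds, each on $O(s^am(H))$ words of data.
\end{enumerate}
\end{lemma}

Algorithm~\ref{alg:loop} applies this repeatedly, increasing $s$ as memory becomes free.

\begin{algorithm}[ht]
\KwData{A connected multigraph $H$ with $m(H)\ge 1$, and $k\ge1$.}
\KwResult{A small cut of $H$, or failure.}
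$s\gets2^a$\;
\While{true}{
  Run $\Shrink(H,k,s)$\;
  \lIf{it gives a cut}{\KwRet{that cut}}
  Let $H'$ be the graph it gives\;
  \lIf{$m(H')=0$ or $m(H')>m(H)/s$}{\KwRet{failure}}
  $H\gets H'$ and $s\gets s^{1+1/a}$\;
}
\caption{\SmallCut}\label{alg:loop}
\end{algorithm}

\begin{lemma}\label{lem:loop}
On a connected multigraph with $n$ vertices and $M=O(n^3)$ edges, \SmallCut{} uses $O(\log\log n)$ rounds, $O(n^\epsilon)$ local memory, and $O(M\log^2n)$ total memory. If the graph has a cut of size at most $k$, it returns a small cut with probability at least $1/2$.
\end{lemma}

\begin{proof}
From one iteration to the next, $s^a$ is multiplied by $s$ and $m(H)$ is divided by at least $s$. Hence every iteration starts with
\[
s^a\le s^am(H)\le2^{a^2}M=O(M).
\]
By Lemmas~\ref{lem:conn} and~\ref{lem:shrink}(2), an iteration takes $O(1)$ rounds within the stated memory. In iteration $i=0,1,\dots$ the value of $s$ is $s_i=2^{a(1+1/a)^i}$, so the same bound gives $i=O(\log\log n)$. To report the cut in the input graph, each input vertex stores the current vertex that contains it. This costs one lookup per input vertex per iteration.

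Now suppose there is a cut of size at most $k$. As long as the event in Lemma~\ref{lem:shrink}(1) occurs, any returned $H'$ has such a cut and has at most $m(H)/s$ edges. It also has an edge, since it is connected and has a cut. So the algorithm does not fail. The probability that iteration $i$ is the first in which the event does not occur is at most $2/s_i$. Since $s_{i+1}\ge2s_i$, these probabilities sum to at most $4/2^a\le1/2$.
\end{proof}

\section{Shrinking the Graph}\label{sec:shrink}

This section proves Lemma~\ref{lem:shrink}. Set
\[
p=\delta/k,\qquad \beta=1+\delta+2\delta^2,\qquad \theta=(1-\delta)\beta .
\]
A layer will sample edges with probability $p$. It spares a given cut of size at most $k$ with probability at least $1-\delta$. We will see that, unless a small cut appears, it also shrinks the graph by a factor $\beta$ in expectation. The gain exceeds the loss, because
\[
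\theta=1+\delta^2-2\delta^3>1 .
\]
Let $L$ be the least integer with $\theta^L\ge4s^3/\delta$, and let
\[
R=\lceil s(1-\delta)^{-L}\rceil\le2s(1-\delta)^{-L}.
\]

\begin{definition}
A \textbf{trial} draws independent \textbf{layers} $F_1,\dots,F_L\subseteq E(H)$, each containing every edge independently with probability $p$. Its \textbf{snapshots} are the graphs $H_j=H/(F_1\cup\dots\cup F_j)$ for $0\le j\le L$. A vertex of a snapshot is \textbf{light} if it is not the only vertex and its degree is at most $(2+4\delta)k$.
\end{definition}

A light vertex, viewed as a subset of $V(H)$, is a small cut of $H$. The procedure is Algorithm~\ref{alg:shrink}. We analyze one layer, then one trial, and then the merged trials.

\begin{algorithm}[ht]
\KwData{A connected multigraph $H$, and $k\ge1$, $s\ge2$.}
\KwResult{A small cut of $H$, or a contraction of $H$.}
Compute all snapshots of $R$ independent trials in parallel\;
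\lIf{some snapshot has a light vertex}{\KwRet{its cut}}
Let $K$ be the set of edges that appear in the last snapshot of at least one trial\;
\KwRet{$H'=H/(E(H)\setminus K)$}\;
\caption{\Shrink}\label{alg:shrink}
\end{algorithm}

\subsection{Contracting One Layer}

\begin{lemma}\label{lem:layer}
Let $F$ contain each edge of a multigraph $J$ independently with probability $p$. Then
\[
\Ex\bigl[n(J/F)+p\,m(J/F)\bigr]\le n(J).
\]
\end{lemma}

\begin{proof}
Go through the edges in a fixed order. Call an edge \emph{open} if the earlier edges of $F$ do not connect its endpoints, and let $X$ be the number of open edges. Whether an edge is open is independent of whether it lies in $F$, so $F$ contains $p\,\Ex[X]$ open edges in expectation. These are exactly the edges that merge two components, so their number is $n(J)-n(J/F)$. Finally, every edge of $J/F$ is open, so $X\ge m(J/F)$.
\end{proof}

\subsection{Running One Trial}

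Let $Q_j$ be the event that none of $H_0,\dots,H_j$ has a light vertex.

\begin{lemma}\label{lem:trial}
$\Ex\bigl[m(H_L)\,\ind{Q_L}\bigr]\le(2/\delta)\,\beta^{-L}\,m(H)$.
\end{lemma}

\begin{proof}
Write $x_j=n(H_j)-1$ and $m_j=m(H_j)$. On $Q_j$ we have
\begin{equation}\label{eq:degree}
m_j\ge(1+2\delta)k\,x_j .
\end{equation}
This is trivial if $x_j=0$, and otherwise follows by summing degrees. Since $pk=\delta$, it gives $x_j+pm_j\ge\beta x_j$ on $Q_j$.

For $j\ge1$, the first $j-1$ layers determine $H_{j-1}$ and $Q_{j-1}$. Condition on these layers and apply Lemma~\ref{lem:layer} to $J=H_{j-1}$. As $Q_j\subseteq Q_{j-1}$, we obtain
\begin{equation}\label{eq:step}
\Ex\bigl[(x_j+pm_j)\ind{Q_j}\bigr]\le\Ex\bigl[x_{j-1}\ind{Q_{j-1}}\bigr].
\end{equation}
Thus $\Ex[x_j\ind{Q_j}]$ drops by a factor of at least $\beta$ with each layer. By~\eqref{eq:degree}, it starts at $x_0\ind{Q_0}\le m(H)/k$. Using~\eqref{eq:step} once more, with $j=L$,
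\[
p\,\Ex\bigl[m_L\ind{Q_L}\bigr]\le\Ex\bigl[x_{L-1}\ind{Q_{L-1}}\bigr]\le\beta^{1-L}m(H)/k .
\]
The lemma follows from $pk=\delta$ and $\beta\le2$.
\end{proof}

\subsection{Merging the Trials}

\begin{proof}[Proof of Lemma~\ref{lem:shrink}(1)]
Let $C$ be the edge set of a cut of size at most $k$. A trial samples no edge of $C$ with probability
\[
(1-p)^{|C|L}\ge(1-p|C|)^L\ge(1-\delta)^L .
\]
So some trial samples no edge of $C$, except with probability at most $\exp(-R(1-\delta)^L)\le e^{-s}\le1/s$.

Let $Y$ be the sum of $m(H_L)\ind{Q_L}$ over the $R$ trials. By Lemma~\ref{lem:trial} and the choice of $R$ and $L$,
\[
\Ex[Y]\le\frac{2R}{\delta}\,\beta^{-L}m(H)\le\frac{4s}{\delta}\,\theta^{-L}m(H)\le\frac{m(H)}{s^2}.
\]
By Markov's inequality, $Y\le m(H)/s$ except with probability at most $1/s$.

Suppose both events occur and \Shrink{} does not return a cut. Then $Q_L$ holds in every trial, so $m(H')\le|K|\le Y\le m(H)/s$. The trial that sampled no edge of $C$ has all of $C$ in its last snapshot. Hence $C\subseteq K$, no edge of $C$ is contracted, and $H'$ has a cut of size at most $k$.
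\end{proof}

\subsection{Implementing the Procedure}

\begin{proof}[Proof of Lemma~\ref{lem:shrink}(2)]
Since $s\ge2$, we have $L\le A\log_2s$ for a constant $A=A(\delta)\ge1$. With $a=2+2A$, the number of snapshots is
\[
R(L+1)\le(2s\cdot2^L)\cdot2^L\le s^a .
\]
For every trial $r$ and edge $e$, draw and store the index of the first layer that contains $e$, or $\infty$ if there is none. Build a graph on the triples $(r,j,v)$ with $1\le r\le R$, $0\le j\le L$, and $v\in V(H)$. For each edge $e=uv$ whose index in trial $r$ is at most $j$, join $(r,j,u)$ to $(r,j,v)$. As $H$ is connected, $n(H)\le2m(H)$, so this graph has size $O(s^am(H))$. The machines build it by dividing the triples $(r,j,v)$ and $(r,j,e)$ evenly, with $O(1)$ reads for each. Its components are the vertices of all the snapshots, and one connectivity call labels them.

Each triple $(r,j,e)$ now reads the labels of its two endpoints. They differ exactly when $e$ is an edge of snapshot $j$ of trial $r$, and in that case the triple emits both labels. Snapshots are connected, so the light vertices are the labels emitted at least once and at most $(2+4\delta)k$ times. Sorting and counting finds one if it exists, and each $v\in V(H)$ then learns its side of the cut with one lookup. Otherwise, sorting the triples $(r,L,e)$ by $e$ gives $K$. A second connectivity call, on $(V(H),E(H)\setminus K)$, followed by renumbering, gives $H'$.
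\end{proof}

\section{Handling Weighted Graphs}\label{sec:weights}

It remains to remove the weights and choose $k$. This is a standard use of Karger's sampling theorem, which we need only in the following weak form.

\begin{lemma}[Karger~\cite{Karger99}]\label{lem:skeleton}
There is an absolute constant $c>0$ such that the following holds for all $\delta\in(0,1)$. Keep each edge $e$ of an $n$-vertex multigraph independently with probability $p_e$. If every cut has expected size at least $c\delta^{-2}\ln n$, then with probability at least $1/2$ all cuts have size between $1-\delta$ and $1+\delta$ times their expected size.
\end{lemma}

\subsection{Guessing the Cut Value}

Delete the edges of weight zero. If $G$ is now disconnected, any component is a minimum cut, so assume it is connected. Compute a maximum spanning tree by Lemma~\ref{lem:conn}, and let $b$ be the least weight in it. Every cut contains a tree edge, so $\lambda\ge b$. Removing a tree edge of weight $b$ splits the tree along a cut whose edges all have weight at most $b$, so $\lambda\le mb$. Hence one of the $O(\log n)$ \emph{guesses}
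\[
\Lambda=b(1+\delta)^i,\qquad 0\le i\le\lceil\log_{1+\delta}m\rceil,
\]
satisfies $\lambda\le\Lambda\le(1+\delta)\lambda$. Call such a guess \emph{correct}.

\subsection{The Final Algorithm}

Let $\kappa=\lceil2c\delta^{-2}\ln n\rceil$ and $k=(1+\delta)\kappa$. The complete method is Algorithm~\ref{alg:main}.

\begin{algorithm}[ht]
\KwData{A connected graph $G=(V,E,w)$ with positive weights.}
\KwResult{W.h.p., a cut of weight at most $(2+\epsilon)\lambda$.}
\ForEach{guess $\Lambda$, $\Theta(\log n)$ times independently, in parallel}{
  Let $w'(e)=\min\{w(e),3\Lambda\}$ for all $e\in E$\;
  Form $H$ on $V$ by making $3\kappa$ copies of each edge $e$ and keeping each independently with probability $w'(e)/(3\Lambda)$\;
  \lIf{$H$ is connected}{run $\SmallCut(H,k)$}
}
\KwRet{the cut of least weight in $G$ among those found}\;
\caption{\textsf{ApproxMinCut}}\label{alg:main}
\end{algorithm}

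\begin{proof}[Proof of Theorem~\ref{thm:main}]
There are $O(\log^2n)$ parallel runs, each on a graph with at most $3\kappa m=O(m\log n)$ edges. Building these graphs and weighing the returned cuts takes $O(1)$ rounds. By Lemma~\ref{lem:loop}, the algorithm uses $O(\log\log n)$ rounds, $O(n^\epsilon)$ local memory, and $O((n+m)\log^5n)$ total memory.

Consider a run with a correct guess. Every cut $S$ satisfies
\[
w'(S)\ge\min\{w(S),3\Lambda\}\ge\lambda\ge\Lambda/2 ,
\]
so its expected size in $H$ is $\kappa w'(S)/\Lambda\ge\kappa/2$. With probability at least $1/2$, the conclusion of Lemma~\ref{lem:skeleton} holds. Then $H$ is connected, and a minimum cut of $G$ has size at most $(1+\delta)\kappa\lambda/\Lambda\le k$ in $H$. Given such an $H$, Lemma~\ref{lem:loop} yields a small cut $S$ with probability at least $1/2$. For this cut,
\[
(1-\delta)\,\kappa\,w'(S)/\Lambda\le(2+4\delta)(1+\delta)\,\kappa .
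\]
Since $\Lambda\le(1+\delta)\lambda$ and $\delta=\epsilon/20$, it follows that
\[
w'(S)\le\frac{2(1+2\delta)(1+\delta)^2}{1-\delta}\,\lambda\le2e^{6\delta}\lambda\le(2+\epsilon)\lambda .
\]
This is less than $3\Lambda$, so no edge of the cut had its weight capped. Hence $w(S)=w'(S)\le(2+\epsilon)\lambda$.

Each run with a correct guess therefore succeeds with probability at least $1/4$, and w.h.p.\ one of the $\Theta(\log n)$ such runs succeeds. Every cut returned by any run is a cut of $G$, and we compare them by their true weights. So the output has weight at most $(2+\epsilon)\lambda$ w.h.p.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMPC}
S.~Behnezhad, L.~Dhulipala, H.~Esfandiari, J.~{\L}\k{a}cki, V.~Mirrokni, and W.~Schudy.
Massively parallel computation via remote memory access.
In \emph{SPAA}, 2019. arXiv:1905.07533.

\bibitem{Conn}
S.~Behnezhad, L.~Dhulipala, H.~Esfandiari, J.~{\L}\k{a}cki, V.~Mirrokni, and W.~Schudy.
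Parallel graph algorithms in constant adaptive rounds: Theory meets practice.
\emph{PVLDB} 13, 2020. arXiv:2009.11552.

\bibitem{GK}
M.~Ghaffari and F.~Kuhn.
Distributed minimum cut approximation.
In \emph{DISC}, 2013. arXiv:1305.5520.

\bibitem{GN}
M.~Ghaffari and K.~Nowicki.
Massively parallel algorithms for minimum cut.
In \emph{PODC}, 2020.

\bibitem{GNT}
M.~Ghaffari, K.~Nowicki, and M.~Thorup.
Faster algorithms for edge connectivity via random 2-out contractions.
In \emph{SODA}, 2020. arXiv:1909.00844.

\bibitem{GKK}
A.~Goel, M.~Kapralov, and S.~Khanna.
Graph sparsification via refinement sampling.
Preprint, 2010.

\bibitem{GSZ}
M.~T. Goodrich, N.~Sitchinava, and Q.~Zhang.
Sorting, searching, and simulation in the MapReduce framework.
In \emph{ISAAC}, 2011.

\bibitem{HKOS}
M.~Hajiaghayi, M.~Knittel, J.~Olkowski, and H.~Saleh.
Adaptive massively parallel algorithms for cut problems.
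In \emph{SPAA}, 2022. arXiv:2205.14101.

\bibitem{Karger94}
D.~R. Karger.
Using randomized sparsification to approximate minimum cuts.
In \emph{SODA}, 1994.

\bibitem{Karger99}
D.~R. Karger.
Random sampling in cut, flow, and network design problems.
\emph{Mathematics of Operations Research} 24(2):383--413, 1999.

\bibitem{KKT}
D.~R. Karger, P.~N. Klein, and R.~E. Tarjan.
A randomized linear-time algorithm to find minimum spanning trees.
\emph{Journal of the ACM} 42(2):321--328, 1995.

\bibitem{KS}
D.~R. Karger and C.~Stein.
A new approach to the minimum cut problem.
\emph{Journal of the ACM} 43(4):601--640, 1996.

\bibitem{KSV}
H.~Karloff, S.~Suri, and S.~Vassilvitskii.
A model of computation for MapReduce.
In \emph{SODA}, 2010.

\bibitem{Matula}
D.~W. Matula.
A linear time $2+\epsilon$ approximation algorithm for edge connectivity.
In \emph{SODA}, 1993.

\end{thebibliography}

\end{document}
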